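\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\M}{\mathbf{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Cheng--Yau estimate on a time slice]{Cheng--Yau estimate on a time slice of a possibly collapsed Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(t)$ be a Ricci flow on a closed $n$-manifold. Suppose that, at one time and on one ball, the scalar curvature is bounded in averaged $L^p$ norm for some $p>n/2$. We prove that the Laplacian of that time slice satisfies the Cheng--Yau gradient estimate, with a constant depending only on $n$, $p$ and this bound. No K\"ahler structure, Ricci potential, Sobolev inequality or noncollapsing is assumed. If the bound holds on all balls of a given radius, the heat semigroup of the time slice contracts Lipschitz norms up to a H\"older error, which is a coarse form of a lower Ricci bound. The proofs rest on a parametrix for the frozen heat equation, built from the past of the flow.
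\end{abstract}
\maketitle

\section{Introduction}

This paper is about the Laplacian of a single metric $g(t_0)$ in a Ricci flow
\begin{equation}\label{rf}
\partial_t g=-2\Ric,\qquad 0\le t<T,
\end{equation}
on a closed connected manifold $\M$ of dimension $n\ge2$.

Cheng and Yau \cite{CY} bounded the logarithmic gradient of a positive harmonic function in terms of a lower bound for the Ricci curvature. Along a Ricci flow one usually has information only on the scalar curvature $R$. For the K\"ahler--Ricci flow on a Fano manifold, Tian and Q.~S.~Zhang \cite{TZ} nevertheless proved a Cheng--Yau estimate and a uniform isoperimetric inequality. Their argument needs a uniform $L^2$ Sobolev inequality, Euclidean volume bounds, and a Ricci potential with bounded gradient, which allows the Ricci term in Bochner's formula to be integrated by parts. The first two fail when the flow collapses. A general real flow has no Ricci potential.

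Much has been learned since about the heat equation \emph{coupled} to the flow. Under a space-time bound on $R$ and a lower bound on the entropy, Bamler and Zhang \cite{BZ} proved Gaussian bounds, and Zhang and Zhu \cite{ZZ} proved a Li--Yau inequality. The Hamilton--Tian conjecture, which motivated \cite{TZ}, was settled in \cite{Ba1,CW}. Bamler \cite{Ba2} then obtained heat kernel upper bounds for arbitrary Ricci flows. For volume estimates under scalar curvature bounds see also \cite{J,LS}. The gradient estimates in this theory come from a cancellation between $\partial_tg$ and the Ricci term in Bochner's formula. The cancellation disappears when the metric is frozen. For a fixed and possibly collapsed metric, gradient estimates are known under small integral bounds on the negative part of the Ricci curvature \cite{DWZ}.

We show that, on a time slice of a Ricci flow, a local integral bound on the \emph{scalar} curvature replaces all these assumptions. The bound need not be small, and it is required only at the time under consideration.

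Fix $t_0\in(0,T)$. Unless another time is indicated, the distance $d$, the balls $B(x,s)$, the volume $|\cdot|$ and the operators $\nabla$, $\Delta$ refer to $g=g(t_0)$. Let $p\in(n/2,\infty]$, $\Lambda>0$, $x_0\in\M$ and $0<r\le\sqrt{t_0}$. Our only hypothesis is
\begin{equation}\label{H}
\left(\frac1{|B(x_0,r)|}\int_{B(x_0,r)}R_+^p(\cdot,t_0)\,dg\right)^{1/p}\le\frac{\Lambda}{r^2},
\end{equation}
with the usual meaning if $p=\infty$. We put
\[
\beta=\frac12-\frac n{4p}\in\Big(0,\frac12\Big].
\]
Throughout, $C,c,\delta,\lambda$ are positive constants depending only on $n$, $p$ and $\Lambda$. In particular they do not depend on $\M$ or on the initial metric.

\begin{theorem}\label{thm1}
Assume \eqref{H}. Let $x\in B(x_0,r/2)$ and $0<s\le r/2$.

(a) Every smooth function $u$ on $B(x,s)$ satisfies
\[
|\nabla u(x)|\le C\Big(\frac1s\osc_{B(x,s)}u+s\sup_{B(x,s)}|\Delta u|\Big).
\]

(b) Every positive harmonic function $u$ on $B(x,s)$ satisfies
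\[
|\nabla\ln u(x)|\le \frac Cs .
\]
\end{theorem}

For the heat semigroup of the time slice there is a gradient estimate with the sharp leading constant $1$.

\begin{theorem}\label{thm2}
Assume \eqref{H} for every $x_0\in\M$. Then, for $f\in C^\infty(\M)$ and $0<s\le r^2$,
\begin{equation}\label{contr}
\|\nabla e^{s\Delta}f\|_\infty\le\Big(1+C\Big(\frac s{r^2}\Big)^{\beta}\Big)\|\nabla f\|_\infty .
\end{equation}
Moreover, for $0<s\le\delta^2r^2$, the kernel $H_s$ of $e^{s\Delta}$ satisfies
\begin{equation}\label{gradH}
|\nabla_xH_s(x,y)|\le\frac{C}{\sqrt s\,|B(x,\sqrt s)|}\exp\Big(-\frac{d(x,y)^2}{Cs}\Big).
\end{equation}
\end{theorem}

By von Renesse and Sturm \cite{RS}, the condition $\Ric\ge-k$ is equivalent to \eqref{contr} with the factor $e^{ks}$. So \eqref{contr} is a lower Ricci bound in a coarse sense, whose errors are summable over dyadic scales.

Part (b) of Theorem \ref{thm1} and Theorem \ref{thm2} use the following local form of the isoperimetric inequality of \cite{TZ}. Here $f_B$ is the average of $f$ over $B$.

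\begin{theorem}\label{thm3}
Assume \eqref{H}. Let $x\in B(x_0,r/2)$, $0<s'\le s\le\delta r$ and $B=B(x,s)$. Then $|B|\le C(s/s')^n|B(x,s')|$ and, for all $f\in C^\infty(\M)$,
\[
\left(\int_B|f-f_B|^{n/(n-1)}dg\right)^{(n-1)/n}\le\frac{Cs}{|B|^{1/n}}\int_{B(x,\lambda s)}|\nabla f|\,dg .
\]
\end{theorem}

For $p=\infty$ the volume comparison in this theorem is essentially contained in \cite{Ba2,J}.

\medskip
{\it Remark.} Hypothesis \eqref{H} holds with $p=\infty$, at all points, in the following K\"ahler situations.

1. For the Fano K\"ahler--Ricci flow it holds by Perelman's estimates \cite{SeT}. Together with his diameter and volume bounds, this gives back the gradient estimate and the uniform isoperimetric constant of \cite{TZ}.

2. If the canonical bundle is semi-ample, it holds with $r=\sqrt{t_0}$ by Song and Tian \cite{ST}. These flows collapse unless $\M$ is of general type. The theorems apply to the normalized flow uniformly in time, also across the singular fibers.

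3. At any finite time singularity of a compact K\"ahler--Ricci flow, it holds with $r=\sqrt{T-t_0}$ for $t_0\ge T/2$, by Jian and Song \cite{JS}.

\medskip
All statements are scale invariant. From now on we take $r=2$ and shift $t_0$ to $0$. The flow then exists on $[-4,0]$, and the maximum principle gives
\begin{equation}\label{Rlow}
R\ge-n/4\quad\text{on }\M\times[-2,0].
\end{equation}
Let $\Box=\partial_t-\Delta_{g(t)}$ and let $K(x,t;z,t')$ be its heat kernel. We write
\[
K_x(z)=K_x^\tau(z)=K(x,0;z,-\tau).
\]
We use $dz$ for the volume element of $g(-\tau)$, and $dx$, $dy$ for that of $g(0)$. Derivatives and curvatures in the variable $z$ refer to $g(-\tau)$. Thus $\partial_\tau K_x=\Delta K_x-RK_x$, and $K_x\,dz$ is a probability measure. Define
\[
V(x,\tau)=\exp\Big(-\int K_x\ln K_x\,dz\Big),\qquad
D_\tau(x,y)=d_{W_1}^{g(-\tau)}(K_x\,dz,\,K_y\,dz),
\]
where $d_{W_1}$ is the Wasserstein distance. In terms of the pointed Nash entropy, $V(x,\tau)=(4\pi e\tau)^{n/2}\exp\mathcal N_{x,0}(\tau)$.

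We rely on two groups of facts, valid for every closed Ricci flow satisfying \eqref{Rlow}, with constants depending only on $n$.

\medskip
\noindent{\it Property A. For $x,y\in\M$ and $0<\tau\le1$:

1. $\int\big(|\nabla K_x|^2/K_x+RK_x\big)dz\le n/(2\tau)$.

2. $cV(x,\sigma)\le V(x,\tau)\le(\tau/\sigma)^{n/2}V(x,\sigma)$ for $0<\sigma\le\tau$.

3. $D_\tau(x,y)$ is nonincreasing in $\tau$, and $D_\tau(x,y)\le d(x,y)$.

4. $V(y,\tau)\le CV(x,\tau)\exp\big(CD_\tau(x,y)/\sqrt\tau\big)$.

5. $|B(x,4\sqrt\tau)|\le CV(x,\tau)$.}

\medskip
\noindent{\it Property B. For $x\in\M$ and $0<\tau\le1$ there is a point $z_x$ such that $\int d_{g(-\tau)}(z_x,z)^2K_x\,dz\le C\tau$ and
\[
K_x(z)\le\frac C{V(x,\tau)}\exp\Big(-\frac{d_{g(-\tau)}(z_x,z)^2}{9\tau}\Big).
\]
Moreover
\[
\frac{|\nabla_xK_x|^2}{K_x^2}\le\frac C\tau\ln\frac{C}{V(x,\tau)K_x}.
\]}

These are due to Bamler \cite{Ba2}. Property A1 is Proposition 5.13 there, and holds for $\tau\le2$. Its left side equals $\partial_\tau\ln V(x,\tau)$, which together with \eqref{Rlow} gives A2, also for $\tau\le 2$. Property A3 is Lemma 2.7. Property A4 follows from A2 and Corollary 5.11, applied with the times $-2\tau<-\tau<0$. Property A5 is Theorem 8.1. Property B consists of Proposition 3.12 and Theorems 7.2 and 7.5.

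In Section 2 we show that diffusing into the past and back gives an approximate heat kernel for $g(0)$. The error is controlled by the square root of the scalar curvature at time $0$. In Section 3 we bring in \eqref{H} and derive the gradient bounds. The theorems are proved in Section 4.

\section{an approximate heat kernel for a time slice}

Hypothesis \eqref{H} is not used in this section, and $0<\tau\le1$ throughout. For a function $\phi$ at time $-\tau$, let
\[
P\phi(y)=P_\tau\phi(y)=\int\phi K_y\,dz
\]
be the value at $(y,0)$ of the solution of $\Box w=0$ with $w(\cdot,-\tau)=\phi$. For any smooth $w$ on $\M\times[-\tau,0]$, Duhamel's formula reads
\begin{equation}\label{duh}
w(\cdot,0)-P_\tau\big(w(\cdot,-\tau)\big)=\int_0^\tau P_\sigma\big((\Box w)(\cdot,-\sigma)\big)\,d\sigma .
\end{equation}
If $\Box w=0$, then $\Box|\nabla w|^2=-2|\nabla^2w|^2$. Hence $|\nabla w|$ and $2(t+\tau)|\nabla w|^2+w^2$ are subsolutions, which gives the standard bounds
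\begin{equation}\label{std}
|\nabla P\phi|\le P|\nabla\phi|,\qquad 2\tau|\nabla P\phi|^2\le P(\phi^2),\qquad
\|\nabla w(\cdot,-\tfrac\tau2)\|_\infty\le\frac{\|\phi\|_\infty}{\sqrt\tau}.
\end{equation}

We set
\[
Q(y)=\big(R(y,0)+n\big)^{1/2}.
\]
The key observation is that $P$ commutes with the divergence up to an error of size $Q$.

\begin{lemma}\label{lecomm}
Let $\alpha$ be a smooth $1$-form at time $-\tau$. Let $\alpha_t$ solve $\partial_t\alpha_t=\Delta\alpha_t-\Ric(\alpha_t)$ with $\alpha_{-\tau}=\alpha$, where $\Delta$ is the rough Laplacian of $g(t)$. Then $|\alpha_0|\le P|\alpha|$ and
\begin{equation}\label{comm}
|\dv\alpha_0-P(\dv\alpha)|\le Q\,\big(P|\alpha|^2\big)^{1/2}.
\end{equation}
In particular, for every smooth function $h$ at time $-\tau$,
\begin{equation}\label{comm2}
|\Delta Ph-P\Delta h|\le Q\,\big(P|\nabla h|^2\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
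By the contracted Bianchi identity, the Christoffel symbols satisfy $g^{ij}\partial_t\Gamma^k_{ij}=0$. The divergence commutes with the Hodge Laplacian $\Delta-\Ric$. This gives the first of the identities
\[
\Box\dv\alpha_t=2\langle\Ric,\nabla\alpha_t\rangle,\qquad
\Box|\alpha_t|^2=-2|\nabla\alpha_t|^2,\qquad
\Box R=2|\Ric|^2 .
\]
In the second, the Ricci term of the equation cancels the derivative of the metric. The third is the usual evolution of $R$.

By the second identity and Kato's inequality, $|\alpha_t|$ is a subsolution, so $|\alpha_0|\le P|\alpha|$. By \eqref{duh} and \eqref{Rlow},
\begin{equation}\label{ricL2}
\begin{aligned}
2\int_0^\tau P_\sigma|\nabla\alpha_{-\sigma}|^2d\sigma&\le P|\alpha|^2,\\
2\int_0^\tau P_\sigma|\Ric|^2d\sigma&=R(\cdot,0)-P\big(R(\cdot,-\tau)\big)\le Q^2 .
\end{aligned}
\end{equation}
Now apply \eqref{duh} to $\dv\alpha_t$ and use the Cauchy--Schwarz inequality. This proves \eqref{comm}. If $\alpha=dh$, then $\alpha_0=d(Ph)$, and \eqref{comm2} follows.
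\end{proof}

Controlling $\Ric$ in space-time through $\Box R=2|\Ric|^2$ is a familiar device; see for example \cite{BZ,Ba1}. What matters here is that \eqref{comm} involves the curvature only at the end point $(y,0)$.

We now introduce the symmetric positive kernel and the operator
\[
\rho_\tau(x,y)=\int K_xK_y\,dz=(PK_x)(y),\qquad T_\tau\phi(x)=\int\rho_\tau(x,y)\phi(y)\,dy .
\]
Thus $T_\tau$ solves the conjugate heat equation from time $0$ back to time $-\tau$, and then the heat equation up to time $0$. Since the flow is smooth, $T_\tau\phi\to\phi$ as $\tau\to0$, uniformly if $\phi$ is continuous and in $C^1$ if $\phi$ is smooth. No uniformity in the flow is needed for these limits. The kernel will be compared with
\[
G_\tau(x,y)=\frac1{V(x,\tau)}\exp\Big(-\frac{D_\tau(x,y)^2}{200\tau}\Big).
\]
Fix a unit vector $\xi\in T_x\M$, and let $\partial_\xi$ denote the derivative in the variable $x$ in this direction. We write $\partial_\xi K_x=qK_x$.

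\begin{lemma}\label{lerho}
There is $\e=\e(n)\in(0,1/2]$ such that the following hold for all $x,y,z\in\M$.

(a) $(1+\tau q^2(z))\,K_x(z)K_y(z)\le CG_\tau(x,y)^2$.

(b) $\rho_\tau+\sqrt\tau\,|\partial_\xi\rho_\tau|+\sqrt\tau\,|\nabla_y\rho_\tau|+\tau|\nabla_y\partial_\xi\rho_\tau|\le CG_\tau(x,y)$.

(c) $\int\rho_\tau(x,y)\,dy\le e^{n\tau/4}$.

(d) If $D_{\tau/2}(x,y)\le\e\sqrt\tau$, then $\rho_\tau(x,y)\ge1/(2V(x,\tau))$.
\end{lemma}

\begin{proof}
Write $V=V(x,\tau)$ and $D=D_\tau(x,y)$. By Property B we have $VK_x\le C$ and hence $(1+\tau q^2)K_x\le C(K_x/V)^{1/2}$. The triangle inequality for $d_{W_1}$ gives
\[
D\le d_{g(-\tau)}(z_x,z)+d_{g(-\tau)}(z_y,z)+C\sqrt\tau .
\]
So Properties B and A4 imply
\[
\Big(\frac{K_x}V\Big)^{1/2}K_y\le\frac C{V^2}\exp\Big(-\frac{D^2}{72\tau}+\frac{CD}{\sqrt\tau}\Big)\le CG_\tau^2 .
\]
This proves (a). Since $\int K_x\,dz=1$, it follows that
\begin{equation}\label{PK2}
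P(K_x^2)(y)+\tau P(q^2K_x^2)(y)\le CG_\tau(x,y)^2 .
\end{equation}
We have $\rho_\tau=PK_x$ and $\partial_\xi\rho_\tau=P(qK_x)$. So (b) follows from \eqref{PK2}, the Cauchy--Schwarz inequality and \eqref{std}.

Let $w$ solve $\Box w=0$ with $w(\cdot,-\tau)=K_x$. Then
\[
\frac d{dt}\int w\,dg(t)=-\int Rw\,dg(t)\le\frac n4\int w\,dg(t),
\]
which gives (c). By \eqref{std} and Property B, the function $w(\cdot,-\tau/2)$ has Lipschitz constant at most $C/(\sqrt\tau\,V)$. Since $\rho_\tau(x,\cdot)=P_{\tau/2}(w(\cdot,-\tau/2))$, we get
\[
|\rho_\tau(x,y)-\rho_\tau(x,x)|\le\frac{C\,D_{\tau/2}(x,y)}{\sqrt\tau\,V}.
\]
Jensen's inequality gives $\rho_\tau(x,x)=\int K_x^2\,dz\ge1/V$, and (d) follows.
\end{proof}

The next result says that $\rho_\tau$ is a parametrix for $e^{2\tau\Delta}$, and that this remains true after one differentiation in $x$.

\begin{proposition}\label{prop}
Let $\E_\tau(x,y)=\partial_\tau\rho_\tau(x,y)-2\Delta_y\rho_\tau(x,y)$. Then
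\[
|\E_\tau(x,y)|\le\frac{C\,Q(y)}{\sqrt\tau}\,G_\tau(x,y),\qquad
|\partial_\xi\E_\tau(x,y)|\le C\,Q(y)\,j(\tau)\,G_\tau(x,y).
\]
Here $j$ is a positive function, depending on $x$ and $\xi$ but not on $y$, such that
\begin{equation}\label{j}
\int_{\tau/2}^\tau j(\sigma)\,d\sigma\le C\qquad\text{for all }\tau\in(0,1].
\end{equation}
\end{proposition}

\begin{proof}
We have $\partial_\tau K=\Delta K-RK$ and $\partial_\tau dz=R\,dz$. Integrating by parts gives $\partial_\tau\rho_\tau=P(2\Delta K_x-RK_x)$. Hence $\E_\tau=\mathcal L(K_x)$ and $\partial_\xi\E_\tau=\mathcal L(qK_x)$, where
\[
\mathcal L(h)=2(P\Delta h-\Delta Ph)-P(Rh).
\]
By \eqref{Rlow} we have $|R|\le R+n$, and by \eqref{ricL2} we have $P(R+n)\le Q^2$. So $|P(Rh)|\le Q\,\big(P((R+n)h^2)\big)^{1/2}$. Together with \eqref{comm2}, this yields
\begin{equation}\label{Lh}
|\mathcal L(h)(y)|\le3Q(y)\Big(\int\big(|\nabla h|^2+(R+n)h^2\big)K_y\,dz\Big)^{1/2}.
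\end{equation}

Put $\Phi=|\nabla K_x|^2/K_x+(R+n)K_x$. Then $\Phi\ge0$, and $\int\Phi\,dz\le C/\tau$ by Property A1. For $h=K_x$, the integral in \eqref{Lh} is $\int\Phi K_xK_y\,dz$. By Lemma \ref{lerho}(a) this is at most $CG_\tau^2/\tau$, which proves the first estimate.

For $h=qK_x$, the integral is at most
\[
2\int\big(|\nabla q|^2K_x+q^2\Phi\big)K_xK_y\,dz\le CG_\tau^2\,\big(J(\tau)^2+\tau^{-2}\big),
\]
where $J(\tau)=(\int|\nabla q|^2K_x\,dz)^{1/2}$. So the second estimate holds with $j=J+1/\tau$.

It remains to prove \eqref{j}. Let $I(\tau)=\int q^2K_x\,dz$. By Property B and the definition of $V$,
\[
I(\tau)\le\frac C\tau\int K_x\ln\frac C{V(x,\tau)K_x}\,dz\le\frac C\tau .
\]
Both $K_x$ and $qK_x$ solve the conjugate heat equation. Therefore
\[
I'(\tau)=\int\big(2q\,\Delta(qK_x)-q^2\Delta K_x\big)dz=-2J(\tau)^2 .
\]
Thus $\int_{\tau/2}^\tau J^2d\sigma\le C/\tau$, and \eqref{j} follows by the Cauchy--Schwarz inequality.
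\end{proof}

\section{gradient bounds for the Poisson equation}

From here on we assume \eqref{H}, with $r=2$. We write
\[
\Omega=B(x_0,2),\qquad\Omega'=B(x_0,3/2),\qquad\Omega''=B(x_0,5/4).
\]
The kernel $G_\tau$ is defined by $V$ and $D_\tau$, which belong to the past of the flow. We first relate them to the volume and the distance of $g(0)$.

\begin{lemma}\label{leint}
For $x\in\Omega$ and $0<\tau\le1$,
\begin{align}
\int_\Omega\Big(1+\frac{D_\tau(x,y)}{\sqrt\tau}\Big)^2G_\tau(x,y)\,dy&\le C,\label{int1}\\
\int_\Omega Q(y)\Big(1+\frac{D_\tau(x,y)}{\sqrt\tau}\Big)G_\tau(x,y)\,dy&\le C\tau^{\beta-1/2}.\label{int2}
\end{align}
If $\phi$ is Lipschitz, $0\le\phi\le1$, and $\phi=0$ outside $\Omega$, then
\begin{equation}\label{Tphi}
|T_\tau\phi(x)-\phi(x)|\le C\big(\sqrt\tau\,\|\nabla\phi\|_\infty+\tau^\beta\big).
\end{equation}
\end{lemma}

\begin{proof}
We claim that, for $s\ge\sqrt\tau$,
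\[
|\{y\in\Omega:D_\tau(x,y)\le s\}|\le C(s/\sqrt\tau)^nV(x,\tau).
\]
If $s\le\e$, put $\sigma=s^2/\e^2\in[4\tau,1]$. On the set in question, $D_{\sigma/2}\le D_\tau\le\e\sqrt\sigma$. By Lemma \ref{lerho}(c) and (d), its volume is at most $CV(x,\sigma)$. If $s>\e$, we use $|\Omega|\le|B(x,4)|\le CV(x,1)$. In both cases the claim follows from Property A2. Summing over $s=2^k\sqrt\tau$ gives \eqref{int1}.

By \eqref{H} and Properties A5 and A2,
\[
\Big(\int_\Omega Q^{2p}G_\tau\,dy\Big)^{1/(2p)}\le C\Big(\frac{|\Omega|}{V(x,\tau)}\Big)^{1/(2p)}\le C\tau^{-n/(4p)}=C\tau^{\beta-1/2}.
\]
The exponent conjugate to $2p$ is at most $2$. So \eqref{int2} follows from \eqref{int1} and H\"older's inequality for the measure $G_\tau\,dy$. If $p=\infty$, it follows directly from \eqref{int1}.

Finally,
\[
\partial_\sigma T_\sigma\phi(x)=-2\int\langle\nabla\phi,\nabla_y\rho_\sigma\rangle\,dy+\int\phi\,\E_\sigma\,dy .
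\]
By Lemma \ref{lerho}(b), Proposition \ref{prop}, \eqref{int1} and \eqref{int2}, the right side is bounded by $C(\sigma^{-1/2}\|\nabla\phi\|_\infty+\sigma^{\beta-1})$. Integration over $(0,\tau)$ gives \eqref{Tphi}.
\end{proof}

\begin{lemma}\label{legeo}
(a) For $y\in\Omega'$ and $0<s'\le s\le1/2$,
\[
cV(y,s^2)\le|B(y,s)|\le CV(y,s^2),\qquad|B(y,s)|\le C(s/s')^n|B(y,s')| .
\]

(b) For $x\in\Omega$, $y\in\Omega'$ and $0<\tau\le1$, we have $d(x,y)\le C\big(D_\tau(x,y)+\sqrt\tau\big)$. Consequently
\begin{equation}\label{mom}
\int_{\Omega'}d(x,y)^2G_\tau\,dy\le C\tau,\qquad
\int_{\Omega'}Q(y)\big(d(x,y)+\sqrt\tau\big)G_\tau\,dy\le C\tau^\beta .
\end{equation}
\end{lemma}

\begin{proof}
(a) Take $\phi=(1-d(y,\cdot)/s)_+$ and $\tau=\theta^2s^2$. If $\theta=\theta(n,p,\Lambda)$ is small, then \eqref{Tphi} and Lemma \ref{lerho}(b) give
\[
\frac12\le T_\tau\phi(y)\le\frac{C|B(y,s)|}{V(y,\tau)} .
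\]
The assertions now follow from Properties A2 and A5.

(b) We first find $A\ge2$ and $\delta_1>0$ such that
\begin{equation}\label{claim}
s\le\delta_1\ \text{ and }\ D_{s^2}(x,y)\le s\quad\Longrightarrow\quad d(x,y)<As .
\end{equation}
We require $\delta_1\le\e/2$ and $A\delta_1\le1/2$. Put $\sigma=(2s/\e)^2\le1$. For $y'\in B(y,s)$, Property A3 gives $D_{\sigma/2}(x,y')\le2s=\e\sqrt\sigma$. By Properties A4, A2 and part (a),
\[
V(x,\sigma)\le CV(y,\sigma)\le C|B(y,s)| .
\]
So Lemma \ref{lerho}(d) shows that $\int_{B(y,s)}\rho_\sigma(x,y')\,dy'\ge c$, with $c$ independent of $A$.

Let $\phi$ be a cut-off function that equals $1$ on $B(y,s)$, vanishes outside $B(y,As)$, and satisfies $|\nabla\phi|\le2/(As)$. If $d(x,y)\ge As$, then $\phi(x)=0$, and \eqref{Tphi} gives
\[
c\le T_\sigma\phi(x)\le C\big(A^{-1}+\delta_1^{2\beta}\big).
\]
This is impossible if we choose first $A$ large and then $\delta_1$ small. Hence \eqref{claim} holds.

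Now take $s=D_\tau(x,y)+\sqrt\tau$. If $s\le\delta_1$, then $D_{s^2}\le D_\tau\le s$ and \eqref{claim} applies. Otherwise $d(x,y)\le4\le4s/\delta_1$. This proves the distance bound, and \eqref{mom} follows from \eqref{int1} and \eqref{int2}.
\end{proof}

The next lemma contains the estimate common to Theorems \ref{thm1} and \ref{thm2}. Fix $x\in\Omega''$, a unit vector $\xi\in T_x\M$, and $0<\ell\le1/4$, so that $B(x,\ell)\subset\Omega'$. Let $\chi$ be a smooth function with compact support in $B(x,\ell)$, such that $0\le\chi\le1$, $\chi=1$ on $B(x,\ell/2)$, and $|\nabla\chi|\le4/\ell$. We need no bound on $\Delta\chi$. By \eqref{mom},
\begin{equation}\label{ann}
\int_{\{\nabla\chi\ne0\}}G_\tau(x,y)\,dy\le\frac{C\tau}{\ell^2}.
\end{equation}

\begin{lemma}\label{lemain}
Let $0<\tau\le\ell^2$. Let $v$ be smooth on $B(x,\ell)$, with $|\nabla v|\le L$ and $|v(y)|\le L(d(x,y)+\sqrt\tau)$ there. Put $\psi_\tau(y)=\partial_\xi\rho_\tau(x,y)$. Then
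\[
\Big|\int\chi v\,\partial_\tau\psi_\tau\,dy-2\int\chi\psi_\tau\Delta v\,dy\Big|\le CL\big(\ell^{-2}+j(\tau)\tau^\beta\big).
\]
Moreover $\int_0^\tau j(\sigma)\sigma^\beta d\sigma\le C\tau^\beta$.
\end{lemma}

\begin{proof}
We have $\partial_\tau\psi_\tau=2\Delta\psi_\tau+\partial_\xi\E_\tau$. After integration by parts, the difference to be estimated becomes
\[
2\int\big\langle\nabla\chi,\ \psi_\tau\nabla v-v\nabla\psi_\tau\big\rangle\,dy+\int\chi v\,\partial_\xi\E_\tau\,dy .
\]
Since $|v|\le2L\ell$, Lemma \ref{lerho}(b) and \eqref{ann} bound the first term by
\[
CL\Big(\frac1{\ell\sqrt\tau}+\frac1\tau\Big)\frac\tau{\ell^2}\le\frac{CL}{\ell^2}.
\]
Proposition \ref{prop} and \eqref{mom} bound the second term by $CLj(\tau)\tau^\beta$. The last assertion follows from \eqref{j}, by summing over the intervals $[2^{-k-1}\tau,2^{-k}\tau]$.
\end{proof}

\begin{proposition}\label{prpoisson}
Let $x\in B(x_0,1)$ and $0<s\le1/4$. If $u$ is smooth near the closure of $B(x,s)$, then
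\[
s|\nabla u(x)|\le C\Big(\osc_{B(x,s)}u+s^2\sup_{B(x,s)}|\Delta u|\Big).
\]
\end{proposition}

\begin{proof}
Let $N$ be the maximum of $(s-d(x,\cdot))|\nabla u|$ on the closed ball. We may assume $N>0$, so that it is attained at some $x_1\in B(x,s)\subset\Omega''$. Put $\ell=(s-d(x,x_1))/2$. Then
\[
|\nabla u(x_1)|=\frac N{2\ell},\qquad|\nabla u|\le L:=\frac N\ell\quad\text{on }B(x_1,\ell).
\]
We apply Lemma \ref{lemain} at $x_1$, with $v=u-u(x_1)$ and with $\xi$ the direction of $\nabla u(x_1)$. Let
\[
F(\tau)=\int\chi v\,\psi_\tau\,dy=\partial_\xi T_\tau(\chi v)(x_1).
\]
Then $F(0+)=|\nabla u(x_1)|$. By Lemma \ref{lerho}(b) and \eqref{int1}, we have $\int\chi|\psi_\tau|\,dy\le C/\sqrt\tau$. Hence, for $\tau\le\ell^2$,
\[
|F(\tau)|\le\frac{C\osc u}{\sqrt\tau},\qquad
|F'(\tau)|\le\frac{C\sup|\Delta u|}{\sqrt\tau}+CL\big(\ell^{-2}+j(\tau)\tau^\beta\big).
\]
We integrate over $(0,\theta^2\ell^2)$, where $0<\theta\le1$, and multiply by $2\ell$. Since $\theta^2\le\theta^{2\beta}$, this gives
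\[
N\le C\theta^{-1}\osc u+Cs^2\sup|\Delta u|+C\theta^{2\beta}N .
\]
Choose $\theta$ so that $C\theta^{2\beta}\le1/2$. As $s|\nabla u(x)|\le N$, the proposition follows.
\end{proof}

\section{Proof of the Theorems}

We begin with the isoperimetric inequality, since the other two theorems use it.

\begin{proof}[Proof of Theorem \ref{thm3}]
We prove the theorem for all centers $x\in\Omega''$. The volume comparison is Lemma \ref{legeo}(a). Let $U\subset\M$ be an open set with smooth boundary.

\medskip
{\it Step 1.} We claim that, for each $\eta\in(0,1/2]$, there are $A\ge2$ and $\delta_2,c_1>0$, depending only on $n,p,\Lambda,\eta$, with the following property. If $B'=B(y,s)$ with $y\in\Omega'$ and $s\le\delta_2$, and if $|B'\setminus U|=\eta|B'|$, then
\begin{equation}\label{dens}
|\partial U\cap B(y,As)|\ge c_1|B'|/s .
\end{equation}

We require $\delta_2\le\e/2$ and $A\delta_2\le1/2$. Let $\phi$ be a cut-off function that equals $1$ on $B'$, vanishes outside $B(y,As)$, and satisfies $|\nabla\phi|\le2/(As)$. Put
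\[
w_\sigma=\int_{U\cap B'}\rho_\sigma(x',\cdot)\,dx',\qquad m(\sigma)=\int_{\M\setminus U}\phi\,w_\sigma\,dg .
\]
For $x'\in U$, the mass of $\rho_\sigma(x',\cdot)$ outside $U$ tends to $0$ with $\sigma$. So $m(0+)=0$, by Lemma \ref{lerho}(c) and dominated convergence.

Let $\tau=(2s/\e)^2$. By Lemma \ref{lerho}(d), Property A and Lemma \ref{legeo}(a), we have $\rho_\tau\ge c/|B'|$ on $B'\times B'$. Hence $m(\tau)\ge c\eta|B'|$.

Lemma \ref{lerho}(b), the symmetry of $\rho_\sigma$ and \eqref{int1} give
\[
\sup_\Omega|\nabla w_\sigma|\le\frac C{\sqrt\sigma},\qquad\int_\Omega|\nabla w_\sigma|\,dg\le\frac{C|B'|}{\sqrt\sigma}.
\]
Proposition \ref{prop} and \eqref{int2} give
\[
\int_\Omega|\partial_\sigma w_\sigma-2\Delta w_\sigma|\,dg\le C\sigma^{\beta-1}|B'| .
\]
By the divergence theorem on $\M\setminus U$, it follows that
\[
m'(\sigma)\le\frac C{\sqrt\sigma}\Big(|\partial U\cap B(y,As)|+\frac{|B'|}{As}\Big)+C\sigma^{\beta-1}|B'| .
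\]
Integrating over $(0,\tau)$, we obtain
\[
c\eta|B'|\le Cs\,|\partial U\cap B(y,As)|+C\big(A^{-1}+s^{2\beta}\big)|B'|,
\]
with $c$ and $C$ independent of $A$. Taking $A$ large and then $\delta_2$ small proves \eqref{dens}.

\medskip
{\it Step 2.} The rest is the covering argument of the classical boxing inequality. Let $B=B(x,s)$ with $x\in\Omega''$ and $s\le1/6$, and suppose $|U\cap B|\le|B|/2$. For $y\in U\cap B$ we have $B\subset B(y,2s)\subset B(x,3s)$. By Lemma \ref{legeo}(a), there is $\eta=\eta(n,p,\Lambda)\in(0,1/2]$ with
\[
|B(y,2s)\setminus U|\ge|B|/2\ge\eta|B(y,2s)| .
\]
Fix the constants of Step 1 for this $\eta$, and assume $10s\le\delta_2$.

The ratio $|B(y,a)\setminus U|/|B(y,a)|$ is continuous in $a$ and vanishes for small $a$. So it equals $\eta$ at some $a=s_y\le2s$. Write $B_y=B(y,s_y)$. Lemma \ref{legeo}(a) gives $|B|\le C(s/s_y)^n|B_y|$. Together with \eqref{dens}, this yields
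\[
|B_y|^{(n-1)/n}\le\frac{Cs}{|B|^{1/n}}\,|\partial U\cap B(y,As_y)| .
\]
By Vitali's lemma, there are disjoint balls $B(y_i,As_{y_i})$ whose fivefold enlargements cover $U\cap B$. These enlargements have radius at most $1/2$, and hence volume at most $C|B_{y_i}|$. The function $a\mapsto a^{(n-1)/n}$ is subadditive. So, with $\lambda=2A+1$,
\begin{equation}\label{iso}
|U\cap B|^{(n-1)/n}\le\frac{Cs}{|B|^{1/n}}\,|\partial U\cap B(x,\lambda s)| .
\end{equation}

Let $\mu$ be a median of $f$ on $B$. We apply \eqref{iso} to $\{f>a\}$ for almost every $a>\mu$, and to $\{f<a\}$ for almost every $a<\mu$. Minkowski's inequality and the coarea formula give the desired inequality with $\mu$ in place of $f_B$. Replacing $\mu$ by $f_B$ costs at most a factor $2$.
\end{proof}

Theorem \ref{thm3} gives volume doubling and a weak $L^1$, hence $L^2$, Poincar\'e inequality for small balls centered in $\Omega''$. We recall two standard consequences \cite{Gr,Sa1,Sa2}, with constants depending only on those in these two inequalities.

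First, Moser's Harnack inequality holds. If $x\in B(x_0,1)$, $s\le\delta$ and $u$ is positive and harmonic on $B(x,s)$, then $u\le Cu(x)$ on $B(x,s/2)$.

Second, if the two inequalities hold at all centers in $\M$, then for $s\le4\delta^2$,
\begin{equation}\label{gauss}
H_s(x,y)+s|\partial_sH_s(x,y)|\le\frac C{|B(x,\sqrt s)|}\exp\Big(-\frac{d(x,y)^2}{Cs}\Big).
\end{equation}
Local doubling implies at most exponential volume growth. So \eqref{gauss} gives
\begin{equation}\label{first}
\int d(x,y)H_s(x,y)\,dy\le C\sqrt s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Recall that $r=2$, so $s\le1$. Part (a) is Proposition \ref{prpoisson} on the ball $B(x,s/4)$. For (b) we may assume $s\le\delta$. The Harnack inequality bounds the oscillation of $u$ on $B(x,s/2)$ by $Cu(x)$. Now apply (a) on that ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
To get \eqref{gradH}, apply Theorem \ref{thm1}(a) to $H_s(\cdot,y)$ on $B(x,\sqrt s)$, and use \eqref{gauss} and volume doubling.

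We turn to \eqref{contr}. Let $0<\tau\le\min\{\delta^2,1/16\}$, and put
\[
u_\sigma=e^{2\sigma\Delta}f,\qquad L=L(\tau)=\max_{0\le\sigma\le\tau}\|\nabla u_\sigma\|_\infty .
\]
Fix $x\in\M$ and a unit vector $\xi\in T_x\M$. We use Section 3 with $x_0=x$ and $\ell=1/4$.

\medskip
{\it Step 1.} We compare $e^{2\tau\Delta}$ with $T_\tau$. For $0\le\sigma\le\tau$, let $v_\sigma=u_{\tau-\sigma}-u_\tau(x)$. Since $u_\tau=e^{2\sigma\Delta}u_{\tau-\sigma}$, the bound \eqref{first} gives $|v_\sigma(x)|\le CL\sqrt\sigma$. Thus
\begin{equation}\label{vs}
|\nabla v_\sigma|\le L,\qquad|v_\sigma(y)|\le CL\big(d(x,y)+\sqrt\sigma\big),\qquad\partial_\sigma v_\sigma=-2\Delta v_\sigma .
\end{equation}
Let $F(\sigma)=\int\chi v_\sigma\psi_\sigma\,dy=\partial_\xi T_\sigma(\chi v_\sigma)(x)$. Then $F(0+)=\partial_\xi u_\tau(x)$, and $F'(\sigma)$ is exactly the difference estimated in Lemma \ref{lemain}. Therefore, with $w=\chi v_\tau=\chi\,(f-u_\tau(x))$,
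\begin{equation}\label{s1}
|\partial_\xi u_\tau(x)|\le|\nabla T_\tau w(x)|+CL\tau^\beta .
\end{equation}

\medskip
{\it Step 2.} We estimate $\nabla T_\tau w$ by duality. Write $T_\tau w=PW$, where $W(z)=\int w(y)K_y(z)\,dy$. By \eqref{std},
\[
|\nabla T_\tau w(x)|\le\int|\nabla W|K_x\,dz=\sup_\alpha\int\langle dW,\alpha\rangle\,dz,
\]
where the supremum is over smooth $1$-forms at time $-\tau$ with $|\alpha|\le K_x$. For such $\alpha$, Lemma \ref{lecomm} and \eqref{PK2} give
\[
|\alpha_0|\le\rho_\tau(x,\cdot),\qquad|\dv\alpha_0-P(\dv\alpha)|\le CQ\,G_\tau(x,\cdot).
\]
Hence
\begin{align*}
\int\langle dW,\alpha\rangle\,dz&=-\int w\,P(\dv\alpha)\,dy\\
&\le\int|\nabla w|\,\rho_\tau(x,y)\,dy+C\int|w|\,Q\,G_\tau(x,y)\,dy .
\end{align*}
By \eqref{vs} and \eqref{mom}, the last term is at most $CL\tau^\beta$. We also have $|\nabla w|\le|\nabla f|+CL|\nabla\chi|$. So, by Lemma \ref{lerho}(b), (c) and \eqref{ann}, the first term is at most $e^{n\tau/4}\|\nabla f\|_\infty+CL\tau$. Since $\|\nabla f\|_\infty\le L$, we conclude that
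\[
|\nabla T_\tau w(x)|\le\|\nabla f\|_\infty+CL\tau^\beta .
\]

\medskip
{\it Step 3.} We combine this with \eqref{s1} and take the supremum over $x$ and $\xi$. The result is
\[
\|\nabla u_\tau\|_\infty\le\|\nabla f\|_\infty+C\tau^\beta L(\tau).
\]
The right side is nondecreasing in $\tau$, so it also bounds $L(\tau)$. If $C\tau^\beta\le1/2$, we get $L(\tau)\le(1+2C\tau^\beta)\|\nabla f\|_\infty$. This proves \eqref{contr} for $s$ below a constant depending only on $n,p,\Lambda$. For the remaining $s\le4$, apply this estimate a bounded number of times and enlarge $C$.
\end{proof}

We close with two comments. By Kantorovich duality, \eqref{contr} can be written as
\[
d_{W_1}\big(H_s(x,\cdot)\,dg,\ H_s(y,\cdot)\,dg\big)\le\big(1+C(s/r^2)^\beta\big)\,d(x,y).
\]
The proof gives no bound on the Ricci tensor of $g(t_0)$ itself, and it needs none. The Ricci tensor enters only through the space-time integral \eqref{ricL2}.

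The hypothesis \eqref{H} was used only to obtain \eqref{int2}. The value $p=n/2$ is the scale invariant one, at which the errors of the parametrix cease to be summable. We do not know whether the exponent $\beta$ in \eqref{contr} is optimal.

\begin{thebibliography}{DWZ}

\bibitem[Ba1]{Ba1} R. H. Bamler, {\it Convergence of Ricci flows with bounded scalar curvature}, Ann. of Math. 188 (2018), 753--831.

\bibitem[Ba2]{Ba2} R. H. Bamler, {\it Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem[BZ]{BZ} R. H. Bamler and Q. S. Zhang, {\it Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature}, Adv. Math. 319 (2017), 396--450.

\bibitem[CW]{CW} X. X. Chen and B. Wang, {\it Space of Ricci flows (II), Part B: weak compactness of the flows}, J. Differential Geom. 116 (2020), 1--123.

\bibitem[CY]{CY} S. Y. Cheng and S. T. Yau, {\it Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

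\bibitem[DWZ]{DWZ} X. Dai, G. Wei and Z. L. Zhang, {\it Local Sobolev constant estimate for integral Ricci curvature bounds}, Adv. Math. 325 (2018), 1--33.

\bibitem[Gr]{Gr} A. Grigor'yan, {\it The heat equation on noncompact Riemannian manifolds}, Math. USSR Sb. 72 (1992), 47--77.

\bibitem[J]{J} W. Jian, {\it On the improved no-local-collapsing theorem of Ricci flow}, Peking Math. J. 6 (2023).

\bibitem[JS]{JS} W. Jian and J. Song, {\it Type I estimates for the K\"ahler--Ricci flow I}, arXiv:2609.39620.

\bibitem[LS]{LS} J. Liu and M. Simon, {\it Volume estimates and convergence results for solutions to Ricci flow with $L^p$ bounded scalar curvature}, arXiv:2410.08667.

\bibitem[RS]{RS} M.-K. von Renesse and K.-T. Sturm, {\it Transport inequalities, gradient estimates, entropy and Ricci curvature}, Comm. Pure Appl. Math. 58 (2005), 923--940.

\bibitem[Sa1]{Sa1} L. Saloff-Coste, {\it A note on Poincar\'e, Sobolev, and Harnack inequalities}, Internat. Math. Res. Notices (1992), no. 2, 27--38.

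\bibitem[Sa2]{Sa2} L. Saloff-Coste, {\it Aspects of Sobolev-type inequalities}, London Math. Soc. Lecture Note Series 289, Cambridge Univ. Press, 2002, Chapter 5.

\bibitem[SeT]{SeT} N. Sesum and G. Tian, {\it Bounding scalar curvature and diameter along the K\"ahler Ricci flow (after Perelman)}, J. Inst. Math. Jussieu 7 (2008), 575--587.

\bibitem[ST]{ST} J. Song and G. Tian, {\it Bounding scalar curvature for global solutions of the K\"ahler--Ricci flow}, Amer. J. Math. 138 (2016), 683--695.

\bibitem[TZ]{TZ} G. Tian and Q. S. Zhang, {\it Isoperimetric inequality under K\"ahler Ricci flow}, Amer. J. Math. 136 (2014), 1155--1173.

\bibitem[ZZ]{ZZ} Q. S. Zhang and M. Zhu, {\it Li--Yau gradient bounds on compact manifolds under nearly optimal curvature conditions}, J. Funct. Anal. 275 (2018), 478--515.

\end{thebibliography}

\end{document}
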